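\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}

\newcommand{\kk}{\Bbbk}
\newcommand{\eps}{\epsilon}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\tp}{\mathsf{t}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\ann}{ann}
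\DeclareMathOperator{\id}{id}

\title{Over which noetherian Hopf algebras is every Hopf algebra flat?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the noetherian Hopf subalgebras for which Montgomery's
question on faithful flatness has a positive answer. Every Hopf algebra
containing a noetherian Hopf algebra $K$ is faithfully flat over $K$ if
and only if every finite-dimensional $K$-simple comodule algebra is
semisimple. This condition holds when $K$ has finite global dimension,
and when $K$ is a pointed domain over an algebraically closed field. It
fails when $K$ has a finite-dimensional coideal subalgebra that is not
semisimple.
\end{abstract}
\maketitle

\section*{Introduction}

We work over an arbitrary field $\kk$ and write $\otimes$ for
$\otimes_\kk$. The coproduct, counit and antipode of a Hopf algebra are
$\Delta$, $\eps$ and $S$, and summation signs are omitted in Sweedler
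notation. An antipode is not assumed to be bijective unless we say so.
Our reference for Hopf algebras is \cite{Mo93}.

\subsection{Motivation and background}
Montgomery asked whether a Hopf algebra $H$ is always faithfully flat
over a Hopf subalgebra $K$ \cite[Question 3.5.4]{Mo93}. The property
underlies the theory of quotients and extensions of Hopf algebras; see
\cite{And25} for a survey. Most positive answers restrict the larger
algebra. They cover the cases where $H$ is commutative \cite{Ta72},
pointed \cite{Ra77}, finite-dimensional \cite{NZ89} or cosemisimple
\cite{Ch14}. They also cover the case where $H$ is noetherian and
residually finite-dimensional and $K$ is noetherian \cite{Sk21}, and the
case where $H$ is noetherian and PI \cite[Corollary 3.3]{HTWZ26}.

In general the answer is negative. The first counterexamples, due to
Schauenburg \cite{Sch00}, involve a subalgebra whose antipode is not
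bijective. Skryabin then showed that flatness can fail over any
finite-dimensional Hopf algebra that is not semisimple \cite{Sk25}. What
remains of Montgomery's question, when nothing is assumed about $H$, is
the following.

\begin{question}\label{q:main}
For which Hopf algebras $K$ is every Hopf algebra containing $K$ as a
Hopf subalgebra faithfully flat over $K$?
\end{question}

Nichols and Zoeller proved that every Hopf algebra is free over a
finite-dimensional semisimple Hopf subalgebra \cite{NZ92}. Together with
\cite{Sk25}, this answers Question~\ref{q:main} when $\dim K<\infty$.
Arkhipov and Gaitsgory stated a positive answer for commutative $K$
\cite{AG03}, although by \cite{Sk25} some restriction is needed in
positive characteristic. The paper \cite{Sk25} also exhibits a class of
infinite-dimensional Hopf algebras over which all Hopf algebras are flat.
We are not aware of an earlier necessary and sufficient condition beyond
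the finite-dimensional case.

\subsection{Main results}
Let $E$ be a right $K$-comodule algebra with coaction $\delta$. An ideal
$I$ of $E$ is \emph{costable} if $\delta(I)\subseteq I\otimes K$. We call
$E\neq0$ \emph{$K$-simple} if its only costable ideals are $0$ and $E$.
The next theorem answers Question~\ref{q:main} for all noetherian $K$.

\begin{theorem}\label{t:main}
For a noetherian Hopf algebra $K$, the following are equivalent.
\begin{enumerate}
\item Every Hopf algebra containing $K$ as a Hopf subalgebra is a
projective generator, hence faithfully flat, as a left and as a right
$K$-module.
\item Every Hopf algebra with bijective antipode containing $K$ as a Hopf
subalgebra is flat as a left $K$-module.
\item Every finite-dimensional $K$-simple right $K$-comodule algebra is
semisimple.
\item The Jacobson radical of every finite-dimensional right $K$-comodule
algebra is costable.
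\end{enumerate}
\end{theorem}

We call $K$ \emph{universally flat} if these conditions hold. The last
two can be decided in many cases.

\begin{corollary}\label{c:main}
Let $K$ be a noetherian Hopf algebra.
\begin{enumerate}
\item If $K$ has finite global dimension, then $K$ is universally flat.
\item If $\kk$ is algebraically closed and $K$ is a pointed domain, then
$K$ is universally flat.
\item If $K$ has a finite-dimensional right coideal subalgebra that is
not semisimple, then $K$ is not universally flat.
\end{enumerate}
\end{corollary}

For example, every Hopf algebra that contains a quantized enveloping
algebra $U_q(\mathfrak g)$ or a quantized coordinate ring
$\mathcal O_q(SL_n)$ is faithfully flat over it. Part (1) overlaps with
the positive results of \cite{AG03,Sk25}, and part (3) contains the
counterexamples of \cite{Sk25} as the case $\dim K<\infty$.

\subsection{Strategy of the proof}
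The starting point is an idea of Huang, Tang, Wang and Zhang. To prove
that certain noetherian Hopf algebras are affine, they show that the
conductor of a subcoalgebra into a subbialgebra is a one-sided coideal,
so that the counit cannot vanish on it unless it is zero
\cite[Lemma 3.1(2)]{HTWZ26}. We apply their computation to arbitrary
relative Hopf modules. It shows that a nonzero Hopf module is as large as
$K$ in the sense of reduced rank, whatever $H$ may be.

For a simple $H$-comodule $W$, let $P_W=W\otimes K$ be the Hopf module
induced from $W$. Assuming (4), we prove (1) in four steps:
\begin{equation}\label{e:steps}\tag{E0.3.1}
\begin{array}{r@{\;\;}c@{\;\;}l}
\text{$K$ is noetherian}
&\xRightarrow{\ \text{Lemmas~\ref{l:conductor}, \ref{l:length}}\ }
&\text{each $P_W$ has finite length}\\[3pt]
&\xRightarrow{\ \text{Lemma~\ref{l:end}(2)}\ }
&\text{each $\End(P_W)$ is a semisimple algebra}\\[3pt]
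&\xRightarrow{\ \text{Proposition~\ref{p:clifford}(1)}\ }
&\text{each $P_W$ is a semisimple Hopf module}\\[3pt]
&\xRightarrow{\ \text{Proposition~\ref{p:clifford}(2)}\ }
&\text{$H$ is a projective generator.}
\end{array}
\end{equation}
Condition (4) is used only in Step 2. Step 3 is a form of Clifford's
theorem. The equivalence of (3) and (4) is Lemma~\ref{l:radical}.

For the converse we start from a $K$-simple algebra $E$ that is not
semisimple, and freely adjoin to $K$ a coaction on a non-projective
$E$-module. The difficulty is to show that $K$ embeds in the result. As
in \cite{Sk25}, the Hopf algebra obtained is not weakly finite. We prove
the embedding by a perturbation argument which inverts the required
matrices one at a time.

Sections~\ref{s:1} and \ref{s:2} contain the four steps, and
Section~\ref{s:3} contains the construction. The main results are deduced
in Section~\ref{s:4}. Examples and questions follow in Section~\ref{s:5}.

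\section{Hopf modules and comodule algebras}\label{s:1}

From now on $K$ is a noetherian Hopf algebra. Its antipode is bijective
by Sciandra's theorem \cite[Theorem 6.1]{Sc26}. We write $\rk M$ for the
reduced rank of a finitely generated right $K$-module $M$
\cite[Chapter 11]{GW04}. It is a nonnegative integer, it is additive on
short exact sequences, and it is positive on nonzero projective modules.

\subsection{The conductor argument}
Let $H$ be any Hopf algebra containing $K$ as a Hopf subalgebra.
Comodules over $H$ will be left comodules.

\begin{definition}
A \emph{Hopf module} is a right $K$-module $M$ with an $H$-coaction
$\rho(m)=m_{-1}\otimes m_0$ such that
$\rho(ma)=m_{-1}a_1\otimes m_0a_2$ for $m\in M$ and $a\in K$.
\end{definition}

We write $\Hom^H$ for colinear maps, and $\Hom$ and $\End$ without
decoration for maps of Hopf modules. For an $H$-comodule $W$, the space
$P_W:=W\otimes K$ is a Hopf module, with $K$ acting on the second factor
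and $\rho(w\otimes a)=w_{-1}a_1\otimes w_0\otimes a_2$. Restriction to
$W\otimes1$ gives
\begin{equation}\label{e:adj}\tag{E1.1.1}
\Hom(P_W,M)\cong\Hom^H(W,M).
\end{equation}
A Hopf module that is finitely generated over $K$ is a quotient of some
$P_W$ with $\dim W<\infty$. Such Hopf modules form an abelian category.

The first computation in the next proof is the one in
\cite[Lemma 3.1(2)]{HTWZ26}, with the sides reversed.

\begin{lemma}\label{l:conductor}
Let $M$ be a Hopf module and $W$ a finite-dimensional $H$-comodule. The
right $K$-linear map
\[
\mu\colon\Hom^H(W,M)\otimes K\to\Hom_\kk(W,M),\qquad
\mu(f\otimes a)(w)=f(w)a,
\]
is injective.
\end{lemma}

\begin{proof}
Let $x=\sum_if^i\otimes a^i\in\ker\mu$. For every $w\in W$,
\[
\sum_ia^i_1\otimes f^i(w)a^i_2
=\sum_iS(w_{-2})w_{-1}a^i_1\otimes f^i(w_0)a^i_2
=(S(w_{-1})\otimes1)\,\rho\Bigl(\sum_if^i(w_0)a^i\Bigr)=0.
\]
Thus $\sum_ia^i_1\otimes(f^i\otimes a^i_2)\in K\otimes\ker\mu$. Since
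$\ker\mu$ is a $K$-submodule, it contains
\[
\sum_if^i\otimes a^i_2S^{-1}(a^i_1)=\Bigl(\sum_i\eps(a^i)f^i\Bigr)\otimes1.
\]
Hence $\sum_i\eps(a^i)f^i=0$, and this holds for every element of
$\ker\mu$. For $\xi\in K^*$, the element
$\sum_if^i\otimes\xi(a^i_1)a^i_2$ also lies in $\ker\mu$. It follows that
$\sum_i\xi(a^i)f^i=0$ for all $\xi$, so $x=0$.
\end{proof}

This gives the first step in \eqref{e:steps}.

\begin{lemma}\label{l:length}
Let $M$ and $M'$ be Hopf modules that are finitely generated over $K$.
Then $M$ has finite length as a Hopf module, and
$\dim\Hom(M',M)<\infty$.
\end{lemma}

\begin{proof}
As a $K$-module, $\Hom_\kk(W,M)$ is a sum of $\dim W$ copies of $M$. By
Lemma~\ref{l:conductor},
\[
\dim\Hom^H(W,M)\cdot\rk K\le\dim W\cdot\rk M
\]
for every finite-dimensional comodule $W$. If $M\ne0$, we may take for
$W$ a nonzero subcomodule of $M$, and so $\rk M>0$. By additivity, the
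length of $M$ is at most $\rk M$. Finally, $M'$ is a quotient of some
$P_W$, and then $\Hom(M',M)$ embeds in $\Hom^H(W,M)$ by \eqref{e:adj}.
\end{proof}

\subsection{Finite-dimensional comodule algebras}
Let $E$ be a right $K$-comodule algebra, with $\delta(e)=e_0\otimes e_1$.
If $N$ is a left $E$-module and $V$ is a left $K$-module, then $E$ acts
on $N\otimes V$ through $\delta$. The same holds for right modules.

We use the following theorem of Skryabin
\cite[Theorems 3.5 and 4.2]{Sk07}: a finite-dimensional $L$-simple right
comodule algebra $E$ over a weakly finite Hopf algebra $L$ is
quasi-Frobenius, and every right-right $(E,L)$-Hopf module is projective
over $E$. Noetherian algebras are weakly finite. We apply the theorem to
$(E,K)$ and to $(E^{\mathrm{op}},K^{\mathrm{op}})$, giving $N\otimes K$
the coaction $\id\otimes\Delta$.

\begin{lemma}[Skryabin]\label{l:skr}
Let $E$ be a finite-dimensional $K$-simple right comodule algebra. Then
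$E$ is quasi-Frobenius, and $N\otimes K$ is a projective $E$-module for
every left or right $E$-module $N$.
\end{lemma}

The first part of the next lemma is also essentially in \cite{Sk07}.
Reduced rank gives a short proof in our setting.

\begin{lemma}\label{l:radical}
Let $E$ be a finite-dimensional right $K$-comodule algebra.
\begin{enumerate}
\item Let $N$ be a simple left $E$-module and let $I_N$ be the largest
costable ideal contained in $\ann N$. Then $E/I_N$ is $K$-simple.
\item If condition \textup{(3)} of Theorem~\ref{t:main} holds, then
$\rad E$ is costable.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The ideal $I_N=\delta^{-1}(\ann N\otimes K)$ is the annihilator of
$N\otimes K$. We may assume that $I_N=0$. Let $J\ne E$ be a costable
ideal. Choose an idempotent $f\in E$ that acts as $1$ on the simple
modules killed by $J$, and as $0$ on the other simple modules. Then
$f\ne0$. The image of $1-f$ in $E/J$ is an idempotent in the radical, so
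$1-f\in J$.

For a finite-dimensional left $E$-module $L$, the space $L\otimes K$ is
an $(E,K)$-bimodule, and $f(L\otimes K)$ is a projective right
$K$-module. The function
\[
d(L)=\rk f(L\otimes K)-\dim(fL)\cdot\rk K
\]
is additive on short exact sequences. Let $L$ be simple. If $JL=0$, then
$J$ kills $L\otimes K$, so $d(L)=0$. If $JL\neq0$, then
$d(L)=\rk f(L\otimes K)\geq0$.

The bijection $e\otimes a\mapsto e_0\otimes e_1a$ identifies $E\otimes K$,
with $E$ acting on the first factor only, with the bimodule $E\otimes K$
above. Hence $d(E)=0$. Every simple module is a composition factor of
$E$, so $d$ vanishes on all of them. Since $N\otimes K$ is faithful,
$\rk f(N\otimes K)>0$. Therefore $JN=0$, and $J\subseteq I_N=0$.

(2) Each $E/I_N$ is semisimple, so $\rad E\subseteq I_N\subseteq\ann N$.
Thus $\rad E$ is the intersection of the costable ideals $I_N$.
\end{proof}

\section{The main step of the proof}\label{s:2}

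We keep the Hopf algebra $H\supseteq K$ of Section~\ref{s:1}, and carry
out the remaining steps in \eqref{e:steps}.

\subsection{A second coaction}
Besides its $H$-coaction, $P_W$ has the right $K$-coaction
$\lambda=\id\otimes\Delta$, which we write as
$\lambda(p)=p_{[0]}\otimes p_{[1]}$. The map
$\lambda\colon P_W\to P_W\otimes K$ is $H$-colinear if $H$ coacts on the
first factor of the target only.

Let $Z$ and $W$ be finite-dimensional $H$-comodules. For
$f\in\Hom^H(Z,P_W)$, the composite $\lambda f$ lies in
$\Hom^H(Z,P_W)\otimes K$. By \eqref{e:adj}, this defines a right
$K$-coaction $\phi\mapsto\phi_0\otimes\phi_1$ on $\Hom(P_Z,P_W)$. It is
characterized by
\begin{equation}\label{e:second}\tag{E2.0.1}
\lambda(\phi(p))=\phi_0(p_{[0]})\otimes\phi_1p_{[1]}\qquad(p\in P_Z).
\end{equation}
Applying \eqref{e:second} twice shows that $\End(P_W)$ is a right
$K$-comodule algebra. It is finite-dimensional by Lemma~\ref{l:length}.
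This algebra is a version of the internal endomorphism algebra of $W$ in
the sense of Ostrik \cite{Os03}.

\begin{lemma}\label{l:end}
Let $Z$ and $W$ be simple $H$-comodules.
\begin{enumerate}
\item If $J$ is a nonzero $K$-subcomodule of $\Hom(P_Z,P_W)$, then
$\sum_{\phi\in J}\phi(P_Z)=P_W$.
\item If the radical of $\End(P_W)$ is costable, then it is zero.
\item If $\Hom(P_Z,P_W)\ne0$, then $P_W$ is a quotient of a finite direct
sum of copies of $P_Z$, and $P_Z$ embeds in a finite direct sum of copies
of $P_W$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The sum is a nonzero Hopf submodule of $P_W$, and it is stable under
$\lambda$ by \eqref{e:second}. By the fundamental theorem of Hopf modules
over $K$ \cite[Theorem 1.9.4]{Mo93}, it equals $W'\otimes K$ for a
subspace $W'\subseteq W$. Since
$\rho(w\otimes1)=w_{-1}\otimes w_0\otimes1$, this subspace is a
subcomodule. Hence $W'=W$.

(2) If the radical $J$ were nonzero, then $JP_W=P_W$ by (1). This is
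impossible because $J$ is nilpotent.

(3) The first assertion is (1) for $J=\Hom(P_Z,P_W)$. For the second,
\eqref{e:adj} gives an embedding of comodules $Z\to W\otimes K$. It
induces an embedding of $P_Z$ in $P_{W\otimes K}=W\otimes K\otimes K$.
The map
\[
P_{W\otimes K}\to K\otimes P_W,\qquad
w\otimes b\otimes a\mapsto b_2\otimes(w\otimes b_1a),
\]
is a map of Hopf modules, where the first factor of the target is only a
multiplicity space. Its inverse is
$b\otimes(w\otimes a)\mapsto w\otimes b_2\otimes S^{-1}(b_1)a$. So $P_Z$
embeds in a direct sum of copies of $P_W$, and finitely many copies
suffice because $P_Z$ is finitely generated.
\end{proof}

\subsection{A Clifford theorem}
For an object $X$ of an abelian category, let $\langle X\rangle$ be the
full subcategory of subquotients of finite direct sums of copies of $X$.
We need a result of Gabber \cite[Proposition 2.14]{De90}: in a
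$\kk$-linear abelian category with objects of finite length and
finite-dimensional Hom spaces, each $\langle X\rangle$ has a projective
generator. Observe that a projective object of $\langle X\rangle$ embeds
in some $X^n$, since it is a quotient of a subobject of some $X^n$.

\begin{proposition}\label{p:clifford}
Suppose that $\End(P_Z)$ is semisimple for every simple $H$-comodule $Z$.
\begin{enumerate}
\item For every simple $H$-comodule $W$, the Hopf module $P_W$ is
semisimple.
\item Every Hopf module is projective over $K$, and $H$ is a projective
generator as a right $K$-module.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By Lemma~\ref{l:length} and Gabber's result,
$\cA=\langle P_W\rangle$ has a projective generator
$\Pi=\Pi_1\oplus\cdots\oplus\Pi_r$ with each $\Pi_i$ indecomposable.
Choose a simple subcomodule $Z_i$ of $\Pi_i$ and put $P_i=P_{Z_i}$. The
inclusion of $Z_i$ gives a nonzero map $f_i\colon P_i\to\Pi_i$.

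Since $\Pi_i$ embeds in a power of $P_W$, we have $\Hom(P_i,P_W)\ne0$. By
Lemma~\ref{l:end}(3), $P_i\in\cA$ and $\langle P_i\rangle=\cA$. Hence
every $\Pi_j$ embeds in a power of every $P_i$. So for all $i$ and $j$
there is a map $g_{ij}\colon\Pi_j\to P_i$ with $g_{ij}f_j\ne0$.

Put $\phi=g_{jj}f_j$. Since $\End(P_j)$ is semisimple, $\phi\psi\phi=\phi$
for some $\psi$. Then $\psi\phi$ is a nonzero idempotent that factors
through $\Pi_j$, so its image is a nonzero retract of $\Pi_j$. As $\Pi_j$
is indecomposable, it is isomorphic to a direct summand of $P_j$.

Next, $g_{j1}f_1$ is a nonzero map $P_1\to P_j$. By
Lemma~\ref{l:end}(3), $P_j$ is a quotient of a power of $P_1$, and hence
so is $\Pi_j$. Thus the projective object $\Pi$ is a direct summand of
some $P_1^n$. Its endomorphism algebra is a corner of the semisimple
algebra $\End(P_1^n)$, and is therefore semisimple. Since $\cA$ is
equivalent to the category of finite-dimensional right
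$\End(\Pi)$-modules, all its objects are semisimple.

(2) A simple Hopf module is a quotient of $P_W$, where $W$ is any of its
simple subcomodules. By (1) it is a direct summand of $P_W$, so it is
projective over $K$. By Lemma~\ref{l:length}, every nonzero Hopf module
contains a simple one. Hence every Hopf module has a well-ordered
continuous filtration with projective factors, and is itself projective.

Finally, $H$ is a Hopf module with coaction $\Delta$, and $K$ is a Hopf
submodule. So $H/K$ is projective and $H\cong K\oplus H/K$.
\end{proof}

\section{Non-flat extensions}\label{s:3}

This section is devoted to the following result.

\begin{theorem}\label{t:nonflat}
Suppose that some finite-dimensional $K$-simple right comodule algebra
$E$ is not semisimple. Then $K$ is a Hopf subalgebra of a Hopf algebra
$H$ with bijective antipode that is not flat as a left $K$-module.
\end{theorem}

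Fix such an $E$ and a simple left $E$-module $N$ that is not projective.
Put
\[
U=E\oplus N,\qquad W=U\otimes\kk^2,
\]
and let $\pi\colon E\to\End_\kk(U)\subseteq\End_\kk(W)$ be the action.
We want to make $W$ an $H$-comodule, compatibly with $\pi$. The matrix of
the coaction must then be invertible, as must the transpose of its
inverse, and so on. This chain of conditions is familiar from free Hopf
algebras \cite{Ta71,Ma88,Sch00}.

\subsection{Strings of intertwiners}
For $n\in\ZZ$, let $U_n=U$ if $n$ is even and $U_n=U^*$ if $n$ is odd.
Put $W_n=U_n\otimes\kk^2$. For any algebra $R$, transposition in the
first factor gives a bijection
\[
\End_\kk(W_n)\otimes R\to\End_\kk(W_{n\pm1})\otimes R,\qquad
x\mapsto x^\tp .
\]
We have $(xy)^\tp=y^\tp x^\tp$ when the entries of $x$ commute with those
of $y$, but not in general.

Now let $R$ be an algebra with a given algebra map $K\to R$, which we
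suppress. Define maps
$\alpha_n,\beta_n\colon E\to\End_\kk(U_n)\otimes R$ by
\[
\begin{array}{lll}
\alpha_n(e)=\pi(e)\otimes1,&\beta_n(e)=\pi(e_0)\otimes S^n(e_1)
&\text{for $n$ even},\\[3pt]
\alpha_n(e)=\pi(e_0)^\tp\otimes S^n(e_1),\quad&\beta_n(e)=\pi(e)^\tp\otimes1
&\text{for $n$ odd}.
\end{array}
\]
They are homomorphisms for even $n$ and anti-homomorphisms for odd $n$.
Inside $\End_\kk(W_n)\otimes R$, set
\begin{align*}
\cI_n(R)&=\{x\mid x\,\alpha_n(e)=\beta_n(e)\,x\text{ for all }e\in E\},\\
\cJ_n(R)&=\{y\mid \alpha_n(e)\,y=y\,\beta_n(e)\text{ for all }e\in E\}.
\end{align*}
Inversion exchanges the invertible elements of $\cI_n(R)$ and $\cJ_n(R)$.

\begin{lemma}\label{l:transpose}
Transposition maps $\cJ_n(R)$ bijectively onto $\cI_{n+1}(R)$.
\end{lemma}

\begin{proof}
Abbreviate $\pi(e)\otimes1$ to $e$, and $1\otimes a$ to $a$ for $a\in K$.
For even $n$, the conditions $y\in\cJ_n(R)$ and $y^\tp\in\cI_{n+1}(R)$
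read
\[
e\,y=y\,e_0\,S^n(e_1)\qquad\text{and}\qquad
y\,e=e_0\,y\,S^{n+1}(e_1).
\]
For odd $n$, in terms of $z=y^\tp$, they read
\[
e\,z=S^n(e_1)\,z\,e_0\qquad\text{and}\qquad
z\,e=S^{n+1}(e_1)\,e_0\,z .
\]
In each pair, substitute either identity into the right-hand side of the
other. The result follows from $e_0\otimes e_1S(e_2)=e\otimes1
=e_0\otimes S(e_1)e_2$.
\end{proof}

\begin{definition}
A \emph{string} on $[m,n]$ over $R$ is a sequence of invertible elements
$x_i\in\cI_i(R)$, $m\le i\le n$, with $x_{i+1}=(x_i^{-1})^\tp$ for
$m\le i<n$. We call $R$ \emph{admissible} if $K\to R$ is injective and,
for every $n\in\ZZ$, some invertible $c_n\in\End_\kk(U_n)\otimes R$ lies
in $\cI_n(R)$.
\end{definition}

No relation between the different $c_n$ is required. An algebra
containing an admissible subalgebra is again admissible.

\begin{lemma}\label{l:admissible}
An admissible algebra exists.
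\end{lemma}

\begin{proof}
Let $I$ be an infinite set with $|I|\ge\dim K$. Consider the faithful
left $K$-module $V=\kk^{(I)}\oplus K^{(I)}$, where $\kk$ is the trivial
module, and put $R=\End_\kk(V)$. Then
$\End_\kk(U_n)\otimes R=\End_\kk(U_n\otimes V)$. So we must show that the
two $E$-module structures on $U_n\otimes V$ defined by $\alpha_n$ and
$\beta_n$ are isomorphic. They are left module structures for even $n$
and right module structures for odd $n$.

One of them is $U_n^{(I)}$. After applying $S^{-n}$ to the copies of $K$
in $V$, the other becomes $U_n^{(I)}\oplus Q$, where
$Q=(U_n\otimes K)^{(I)}$. By Lemma~\ref{l:skr}, $Q$ is projective, and it
is a direct summand of $E^{(I)}$ because $\dim Q=|I|$. Eilenberg's
swindle gives $E^{(I)}\oplus Q\cong E^{(I)}$. Since $E$ is
quasi-Frobenius, both $U$ and $U^*$ are generators, so $E^{(I)}$ is a
direct summand of $U_n^{(I)}$. Therefore
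$U_n^{(I)}\oplus Q\cong U_n^{(I)}$.
\end{proof}

\subsection{Lengthening a string}
We first need a chain of numerical matrices that degenerates at a
prescribed step. It comes from the crossing symmetry of the six-vertex
model \cite{Ba82}. Let $F=\kk(q)$, with $q$ an indeterminate.

\begin{lemma}\label{l:sixvertex}
For each $n\ge1$ there are $A_0,\dots,A_n\in M_2(\kk)\otimes M_2(F)$ such
that $A_n$ is singular, while for $i<n$ the matrix $A_i$ is invertible
and $A_{i+1}=(A_i^{-1})^\tp$.
\end{lemma}

\begin{proof}
In terms of matrix units $e_{ij}$, put
\begin{align*}
X(a,b,c)={}&a(e_{11}\otimes e_{11}+e_{22}\otimes e_{22})
+b(e_{11}\otimes e_{22}+e_{22}\otimes e_{11})\\
&+c(e_{12}\otimes e_{21}+e_{21}\otimes e_{12}).
\end{align*}
Its determinant is $a^2(b^2-c^2)$. When this is nonzero, its inverse is
$X\bigl(a^{-1},\frac{b}{b^2-c^2},\frac{-c}{b^2-c^2}\bigr)$. Moreover,
$X(a,b,c)^\tp$ is conjugate to $X(b,a,c)$ by $1\otimes(e_{12}+e_{21})$.

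Let $[m]=(q^m-q^{-m})/(q-q^{-1})$, so that $[m]^2-1=[m+1][m-1]$, and put
$X_m^\pm=X([m+1],[m],\pm1)$. Then $\det X_m^\pm=[m+1]^3[m-1]$. This is
nonzero for $m\ge2$ and zero for $m=1$. For $m\ge2$, the formulas above
show that $((X_m^\pm)^{-1})^\tp$ equals $X_{m-1}^\mp$ up to a nonzero
scalar and a conjugation in the second factor. The operation
$A\mapsto(A^{-1})^\tp$ inverts scalars and commutes with such
conjugations. So we may take $A_0=X_{n+1}^+$.
\end{proof}

\begin{lemma}\label{l:extend}
For every $n\ge0$ there is a string on $[0,n]$ over an admissible
algebra.
\end{lemma}

\begin{proof}
The case $n=0$ is Lemma~\ref{l:admissible}. Let $n\geq1$ and let
$x_0,\dots,x_{n-1}$ be a string over an admissible algebra $R$. Put
$x_n=(x_{n-1}^{-1})^\tp$. This element lies in $\cI_n(R)$ by
Lemma~\ref{l:transpose}, but it need not be invertible. We first make it
very singular, and then perturb it.

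Let $\Omega$ be an $F$-vector space of countably infinite dimension and
let $T=\End_F(F^2\otimes_F\Omega)$. Regard the matrices of
Lemma~\ref{l:sixvertex} as elements $A_i\otimes\id_\Omega$ of
$M_2(\kk)\otimes T$. Put
\[
R'=T\otimes R\otimes T,\qquad \Lambda=M_2(\kk)\otimes T\otimes T,
\]
with $K$ mapping to the middle factor of $R'$. Since
$\End_\kk(W_i)=\End_\kk(U_i)\otimes M_2(\kk)$, we may view $\Lambda$ as a
subalgebra of $\End_\kk(W_i)\otimes R'$. It commutes with
$\End_\kk(U_i)\otimes R$, and in particular with $c_i$ and with the
images of $\alpha_i$ and $\beta_i$.

Let $A_i'$ and $A_i''$ be the copies of $A_i$ in $\Lambda$ formed with
the first and the second factor $T$, respectively. Define
\[
y_i=A_i'\,x_i\,A_i''\in\cI_i(R')\qquad(0\le i\le n).
\]
For $i<n$ the element $y_i$ is invertible. The entries of its three
factors lie in different tensor factors of $R'$, so
$(y_i^{-1})^\tp=y_{i+1}$.

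Since $A_n$ is singular, there are idempotents $p'$ and $p''$ of rank one
in $M_2(\kk)\otimes M_2(F)$ with $p'A_n=0=A_np''$. Tensor them with
$\id_\Omega$, and place them in $\Lambda$ using the first and the second
factor $T$, respectively. Then
\[
p'y_n=0=y_np''.
\]
In $M_2(\kk)\otimes T\cong\End_F(F^4\otimes_F\Omega)$, each of
$p'$, $1-p'$, $p''$, $1-p''$ has infinite rank. So each of them has the
form $ab$ with $ba=1$, and the same is true in $\Lambda$. Thus $p''$ is
equivalent to $1-p'$ in $\Lambda$, and $1-p''$ is equivalent to $p'$.
Hence there is a unit $g\in\Lambda$ with $gp''=(1-p')g$.

The element $z=c_ng$ is invertible and lies in $\cI_n(R')$. It satisfies
\[
z^{-1}y_n=z^{-1}(1-p')y_n=p''z^{-1}y_n ,
\]
and so $(z^{-1}y_n)^2=0$. Let $s$ be a central indeterminate and put
\[
\widetilde y_n=y_n+sz=sz\,(1+s^{-1}z^{-1}y_n)\in\cI_n(R'[[s]]).
\]
This element is invertible over the Laurent series algebra $R'((s))$.

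We now work backwards. Suppose that $0\le i<n$ and that
$\widetilde y_{i+1}\in\cI_{i+1}(R'[[s]])$ is congruent to $y_{i+1}$
modulo $s$. Its transpose lies in $\cJ_i(R'[[s]])$ by
Lemma~\ref{l:transpose}, and is congruent to $y_i^{-1}$. Hence this
transpose is invertible over $R'[[s]]$. Its inverse $\widetilde y_i$ lies
in $\cI_i(R'[[s]])$ and is congruent to $y_i$. In this way we obtain a
string $\widetilde y_0,\dots,\widetilde y_n$ over $R'((s))$. This algebra
contains $R$, so it is admissible.
\end{proof}

\subsection{The Hopf algebra}

\begin{proof}[Proof of Theorem~\ref{t:nonflat}]
Let $\widetilde H$ be the algebra generated by $K$ and by the entries of
matrices $x_n\in\End_\kk(W_n)\otimes\widetilde H$, $n\in\ZZ$, subject to
\begin{equation}\label{e:free}\tag{E3.6.1}
x_nx_{n+1}^\tp=1=x_{n+1}^\tp x_n\qquad(n\in\ZZ).
\end{equation}
It is the free product of $K$ and the free Hopf algebra with bijective
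antipode on a matrix coalgebra \cite{Ma88,Sch00}. So it is a Hopf algebra
with bijective antipode. In leg notation,
\[
(\id\otimes\Delta)x_n=(x_n)_{12}(x_n)_{13},\qquad
(\id\otimes\eps)x_n=1,\qquad(\id\otimes S)x_n=x_{n+1}^\tp .
\]

For $e\in E$, put $r(e)=x_0\alpha_0(e)-\beta_0(e)x_0$. Then
$(\id\otimes\eps)r(e)=0$ and
\[
(\id\otimes\Delta)r(e)=(x_0)_{12}\,r(e)_{13}
+r(e_0)_{12}\,(1\otimes1\otimes e_1)\,(x_0)_{13}.
\]
Thus the entries of the matrices $r(e)$ span a coideal $C$. Let $H$ be
the quotient of $\widetilde H$ by the ideal generated by all $S^n(C)$,
$n\in\ZZ$. It is a Hopf algebra with bijective antipode. The matrix
$(\id\otimes S^n)r(e)$ equals $x_n\alpha_n(e)-\beta_n(e)x_n$ for even
$n$, and equals the transpose of $\beta_n(e)x_n-x_n\alpha_n(e)$ for odd
$n$. So $H$ is presented over $K$ by \eqref{e:free} together with the
relations $x_n\in\cI_n(H)$, $n\in\ZZ$.

We claim that $K\to H$ is injective. Suppose that $a\in K$ maps to zero.
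This is a consequence of finitely many of the relations just listed.
Hence, for some $j$, the image of $a$ vanishes in every algebra over
which there is a string on $[-2j,2j]$. By Lemma~\ref{l:extend} there is a
string $(y_n)$ on $[0,4j]$ for some injective map $\iota\colon K\to R$.
Then $(y_{n+2j})$ is a string on $[-2j,2j]$ for the map $\iota S^{2j}$.
So $\iota S^{2j}(a)=0$, and $a=0$.

Finally, consider the maps
\[
W\xrightarrow{\ w\mapsto x_0(w\otimes1)\ }W\otimes H
\xrightarrow{\ \id\otimes\eps\ }W .
\]
Both are $E$-linear, the first because $x_0\in\cI_0(H)$, and their
composite is the identity. Suppose that $H$ is a flat left $K$-module. By
Lazard's theorem it is a direct limit of free modules, so $W\otimes H$ is
a flat $E$-module by Lemma~\ref{l:skr}. Then its finite-dimensional
direct summand $W$ is projective. This contradicts the choice of $N$.
\end{proof}

\section{Completion of the proof and consequences}\label{s:4}

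\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The implication (1) $\Rightarrow$ (2) is clear, (2) $\Rightarrow$ (3) is
Theorem~\ref{t:nonflat}, and (3) $\Rightarrow$ (4) is
Lemma~\ref{l:radical}(2).

Assume (4), and let $H$ contain $K$ as a Hopf subalgebra. By
Lemma~\ref{l:end}(2), $\End(P_W)$ is semisimple for every simple
$H$-comodule $W$. By Proposition~\ref{p:clifford}(2), $H$ is a projective
generator as a right $K$-module. For the other side, apply this to the
Hopf algebra $H^{\mathrm{op,cop}}$. Its Hopf subalgebra
$K^{\mathrm{op,cop}}$ is isomorphic to $K$ by means of $S$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:main}]
(1) Let $E$ be a finite-dimensional $K$-simple comodule algebra and $N$ a
left $E$-module. Take a finite projective resolution $Q_\bullet\to\kk$ of
the trivial left $K$-module. By Lemma~\ref{l:skr},
$N\otimes Q_\bullet\to N$ is a finite projective resolution over $E$. A
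module of finite projective dimension over a quasi-Frobenius algebra is
projective, so $E$ is semisimple.

(2) Let $H$ contain $K$, let $W$ be a simple $H$-comodule, and put
$E=\End(P_W)$. We show that $E=\kk$. Proposition~\ref{p:clifford} and the
symmetry used above then give condition (1) of Theorem~\ref{t:main}.
Because $K$ is a domain and $\kk$ is algebraically closed, every element
of $K$ that is algebraic over $\kk$ is a scalar.

For a grouplike element $g\in K$, let
$E_g=\{\phi\in E\mid\delta(\phi)=\phi\otimes g\}$. A nonzero element of
$E_g$ is surjective by Lemma~\ref{l:end}(1), hence invertible by
Lemma~\ref{l:length}. So the finitely many $g$ with $E_g\ne0$ are closed
under multiplication. They are therefore algebraic, and equal to $1$.
Also $E_1$ is a finite-dimensional division algebra, so $E_1=\kk$.

Suppose that $E\ne\kk$. As $K$ is pointed, $E/\kk$ has a one-dimensional
subcomodule. Thus there is $e\in E\setminus\kk$ with
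$\delta(e)=e\otimes g+1\otimes y$, where $g$ is grouplike and $y\in K$.
Subtracting a scalar from $e$, and changing $y$ accordingly, we may
assume that some character $\chi$ of $\kk[e]$ vanishes at $e$. The
algebra map $(\chi\otimes\id)\delta\colon\kk[e]\to K$ sends $e$ to $y$,
so $y$ is a scalar. The counit axiom gives $\eps(y)=0$, whence $y=0$. So
$e\in E_g\subseteq\kk$, a contradiction.

(3) Let $B$ be such a subalgebra, with the coaction $\Delta$. The counit
vanishes on $\rad B\ne0$, but it cannot vanish on a nonzero right
coideal. So $\rad B$ is not costable.
\end{proof}

\subsection{A corollary}
For two classical families, finite global dimension is the exact
condition.

\begin{corollary}
\begin{enumerate}
\item Let $G$ be an affine group scheme of finite type over a perfect
field. Then $\mathcal O(G)$ is universally flat if and only if $G$ is
smooth.
\item Let $\Gamma$ be a polycyclic-by-finite group. Then $\kk\Gamma$ is
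universally flat if and only if $\operatorname{char}\kk=0$, or
$\operatorname{char}\kk=p>0$ and $\Gamma$ has no element of order $p$.
\end{enumerate}
\end{corollary}

\begin{proof}
Under the stated conditions both algebras are noetherian of finite global
dimension; for $\kk\Gamma$ see \cite[Theorem 3.3(iv)]{Br26}. So
Corollary~\ref{c:main}(1) applies. If $G$ is not smooth, then
$G_{\mathrm{red}}$ is a proper closed subgroup. The coordinate ring of
the finite scheme $G_{\mathrm{red}}\backslash G$ is a local right coideal
subalgebra of dimension greater than one, and it is not semisimple. If
$\Gamma$ has an element of order $p=\operatorname{char}\kk$, then this
element generates a finite-dimensional Hopf subalgebra that is not
semisimple. In both cases Corollary~\ref{c:main}(3) applies.
\end{proof}

\section{Comments, examples and questions}\label{s:5}

\subsection{Beyond finite global dimension}

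\begin{example}
Finite global dimension is not necessary in general. Over an
algebraically closed field of characteristic zero, Goodearl and Zhang
constructed pointed noetherian Hopf domains $B(n,p_0,\dots,p_s,q)$ of
infinite global dimension \cite[Remark 1.7]{GZ10}. They are universally
flat by Corollary~\ref{c:main}(2).
\end{example}

\begin{example}
Let $K'$ be a directed union of universally flat noetherian Hopf
subalgebras $K_i$, and let $H$ be a Hopf algebra containing $K'$. For
$K_j\supseteq K_i$, the module $H/K_j$ is projective over $K_j$, hence
over $K_i$. So $H$ and $H/K'$ are flat over every $K_i$, hence over $K'$.
Thus $H$ is faithfully flat over $K'$. This applies to every reduced
commutative Hopf algebra over a perfect field, and recovers the statement
of \cite{AG03} in that case.
\end{example}

The Hopf algebra $H$ of Theorem~\ref{t:nonflat} is never weakly finite.
Otherwise Skryabin's theorem, applied to
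$(E^{\mathrm{op}},H^{\mathrm{op}})$, would make $W$ projective over $E$.

\subsection{Related questions}
We do not know whether pointedness is needed in
Corollary~\ref{c:main}(2).

\begin{question}
Is every noetherian Hopf domain over an algebraically closed field
universally flat?
\end{question}

Question~\ref{q:main} remains open for subalgebras that are not
noetherian. The proof of Lemma~\ref{l:length} needs an additive rank
function, and no such function exists over a free algebra of rank two.

\begin{question}
Let $K'$ be a Hopf algebra of finite global dimension with bijective
antipode. Is every Hopf algebra containing $K'$ faithfully flat over it?
\end{question}

\end{document}
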